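\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cs}{\chi'_{s}}
\newcommand{\csf}{\chi'_{s,f}}
\newcommand{\cO}{\mathcal{O}}

\title[A one-stage proof of asymptotic Brualdi--Quinn]{A one-stage proof that the Brualdi--Quinn conjecture holds asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a bipartite graph whose parts $A$ and $B$ have maximum degrees $\Delta_A$ and $\Delta_B$, and let $\Delta$ be the larger of the two. Luo, Yu and Zhou proved that the strong chromatic index of $G$ is at most $(1+12(\ln\Delta)^{1/2}\Delta^{-1/4})\Delta_A\Delta_B$. Their proof first constructs a balanced family of orders of $A$ and then performs a randomized rounding. We give a simpler proof, valid for every $\Delta$, in which a single random experiment replaces both stages. Each vertex $b\in B$ draws one random number $r(b)$, and each edge at $b$ is colored the $r(b)$-th time that a random order of $A$ selects it.
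\end{abstract}

\maketitle

\section{Introduction}

We consider finite simple graphs with at least one edge. A \emph{strong edge-coloring} of a graph $G$ partitions $E(G)$ into induced matchings, and the least possible number of parts is the \emph{strong chromatic index} $\cs(G)$. Its study goes back to Fouquet and Jolivet~\cite{FJ}. A conjecture of Erd\H{o}s and Ne\v{s}et\v{r}il~\cite{EN} predicts that $\frac54\Delta^2$ colors suffice when the maximum degree is $\Delta$, whereas greedy coloring guarantees about $2\Delta^2$. For large $\Delta$, the coefficient $2$ was lowered to $1.998$ by Molloy and Reed~\cite{MR}, to $1.772$ by Hurley, de Joannis de Verclos and Kang~\cite{HJK}, and most recently to $1.3332$ by Wang~\cite{W}; see~\cite{AW} for the intermediate results.

Fewer colors are expected to suffice in the bipartite case.

\begin{conjecture}[Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST}]\label{conj:FGST}
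If $G$ is bipartite, then $\cs(G)\le\Delta(G)^2$.
\end{conjecture}

For a bipartite graph with parts $A$ and $B$, denote by $\Delta_A$ and $\Delta_B$ the largest degrees that occur in $A$ and in $B$. The next conjecture refines the first by treating the parts separately.

\begin{conjecture}[Brualdi and Quinn~\cite{BQM}]\label{conj:BQM}
If $G$ is bipartite with parts $A$ and $B$, then $\cs(G)\le\Delta_A\Delta_B$.
\end{conjecture}

Complete bipartite graphs show that neither bound could be lowered. The subcubic case of Conjecture~\ref{conj:FGST} is due to Steger and Yu~\cite{SY}. The results of Nakprasit~\cite{N} and of Huang, Yu and Zhou~\cite{HYZ} settle Conjecture~\ref{conj:BQM} when $\min\{\Delta_A,\Delta_B\}\le3$. For large degrees, Hao, Yang and Yu~\cite{HYY} came within a factor $1.676$ of the conjectured bound, and Davey, Hurley, de Joannis de Verclos, Kang and Volec~\cite{DHJKV} obtained bounds of the same kind with flag algebras.

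The \emph{fractional strong chromatic index} $\csf(G)$ is the least total weight of a nonnegative weighting of the induced matchings of $G$ that covers each edge with weight at least $1$. Luo, Yu and Zhou~\cite{LYZ} recently established the fractional and asymptotic forms of Conjecture~\ref{conj:BQM}.

\begin{theorem}[Luo, Yu and Zhou~\cite{LYZ}]\label{thm:frac}
If $G$ is bipartite with parts $A$ and $B$, then $\csf(G)\le\Delta_A\Delta_B$.
\end{theorem}

\begin{theorem}[Luo, Yu and Zhou~\cite{LYZ}]\label{thm:main}
If $G$ is bipartite with parts $A$ and $B$, and $\Delta=\max\{\Delta_A,\Delta_B\}$, then
\[
\cs(G)\le\Big(1+12\,\frac{(\ln\Delta)^{1/2}}{\Delta^{1/4}}\Big)\Delta_A\Delta_B .
\]
In particular, $\cs(G)\le(1+o(1))\Delta_A\Delta_B$ as $\Delta\to\infty$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. The estimates in~\cite{LYZ} are carried out for large $\Delta$; the proof below covers all $\Delta$.

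We keep the basic idea of~\cite{LYZ}. An order of $A$ selects at each $b\in B$ the edge to the first neighbor of $b$, and selected edges can be colored economically (Lemma~\ref{lem:column}). One therefore takes many random orders and assigns each edge to an order that selects it, without overloading any neighborhood. In~\cite{LYZ}, an edge chooses uniformly among the orders that select it. The probability of each choice is small only if there are many such orders, so a balanced family of orders is constructed beforehand. This leads to two stages, each with its own application of the Lov\'asz Local Lemma, and the error of the first is carried through the second. Adnan and Wang~\cite{AW}, who adapted the method to the Ore-degree, dispense with the reversed orders used in~\cite{LYZ} but retain the two stages.

The new ingredient here is the assignment rule. Each $b\in B$ draws a number $r(b)$ uniformly from $\{1,\dots,m\}$, and each edge at $b$ goes to the $r(b)$-th order that selects it. A given order then receives an edge at $b$ with probability at most $1/m$, \emph{whether or not the orders are balanced}. Hence no balancing lemma is needed, and all random choices can be made at once. An edge can fail in two ways, the same Chernoff estimate bounds both, and one application of the Local Lemma completes the proof. The numbers $r(b)$ are a variant of the random delays used in packet routing by Leighton, Maggs and Rao~\cite{LMR}; here a delay is counted in selections of an edge rather than in time steps.

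Section~\ref{sec:prelim} states the two textbook results that we use and proves the coloring lemma. Section~\ref{sec:frac} recalls, for completeness, how that lemma gives Theorem~\ref{thm:frac}. Section~\ref{sec:main}, which does not depend on Section~\ref{sec:frac}, proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $G$ is bipartite with parts $A$ and $B$, it has no isolated vertices, and $\Delta=\max\{\Delta_A,\Delta_B\}$. The notation $xb$ for an edge always means that $x\in A$ and $b\in B$. As usual, $N(v)$ and $d(v)$ are the neighborhood and degree of $v$, and $[n]=\{1,\dots,n\}$.

Distinct edges $xb$ and $x'b'$ \emph{conflict} if $b'\in N(x)$ or $x'\in N(b)$; this includes the case of a common endpoint. The induced matchings are exactly the sets of edges without conflicts. At most $\Delta_A\Delta_B$ edges meet $N(x)$, at most $\Delta_A\Delta_B$ meet $N(b)$, and $xb$ is among them. So greedy coloring gives
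\begin{equation}\label{eq:greedy}
\cs(G)\le2\Delta_A\Delta_B .
\end{equation}

We need the Chernoff bounds in the following form.

\begin{lemma}\label{lem:chernoff}
Let $0<m<n$, and let $S$ be a sum of independent indicator variables, with mean $\mu$. Put $q=\exp(-(n-m)^2/(2n))$. If $\mu\ge n$, then $\Pr(S\le m)\le q$. If $\mu\le m$, then $\Pr(S\ge n)\le q$.
\end{lemma}

\begin{proof}
By \cite[Theorems~2.1 and~2.8]{JLR}, for $t>0$ we have $\Pr(S\le\mu-t)\le\exp(-t^2/(2\mu))$ and $\Pr(S\ge\mu+t)\le\exp(-t^2/(2(\mu+t/3)))$. For the first claim take $t=\mu-m$; then $t^2/\mu=(\mu-m)(1-m/\mu)\ge(n-m)(1-m/n)$. For the second take $t=n-\mu$; then $t\ge n-m$ and $\mu+t/3\le n$.
\end{proof}

The other tool is the Local Lemma \cite[Corollary~5.1.2]{AS}, stated for events that depend on independent variables.

\begin{lemma}[Lov\'asz Local Lemma]\label{lem:LLL}
Consider finitely many events of probability at most $p$, each determined by a specified subset of a family of independent random variables. Suppose that each event shares a variable with at most $D$ of the events, itself included. If $epD\le1$, then with positive probability all the events are avoided.
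\end{lemma}

A linear order $\sigma$ of $A$ \emph{selects} the edge $xb$ if $x$ is the first vertex of $N(b)$ in $\sigma$. Thus $\sigma$ selects exactly one edge at each vertex of $B$. The next lemma and its proof are those of the column lemma in~\cite{LYZ}, for a single order.

\begin{lemma}[Column lemma]\label{lem:column}
Let $F$ be a set of edges selected by an order $\sigma$ of $A$, let $V$ be the set of their ends in $B$, and let $n$ be a positive integer. If $|N(x)\cap V|\le n$ for every $xb\in F$, then $F$ is a union of at most $n$ disjoint induced matchings of $G$.
\end{lemma}

\begin{proof}
Color $F$ greedily, taking the edges in the $\sigma$-order of their ends in $A$. Suppose that $xb$ conflicts with an earlier edge $x'b'$. If $x'\in N(b)$, then $x'=x$, because $x$ is first in $N(b)$ and $x'$ does not come after $x$. So in every case $b'\in N(x)\cap V$. The edges of $F$ have distinct ends in $B$, and $b$ itself lies in $N(x)\cap V$. Hence $xb$ conflicts with at most $n-1$ earlier edges, and $n$ colors suffice.
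\end{proof}

\section{Proof of Theorem~\ref{thm:frac}: the fractional bound}\label{sec:frac}

This is the argument of~\cite{LYZ}, written as a count.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
For each of the $|A|!$ orders of $A$, use Lemma~\ref{lem:column} to split the selected edges into at most $\Delta_A$ induced matchings, and add $\Delta_B/|A|!$ to the weight of each of these matchings. The total weight is at most $\Delta_A\Delta_B$. An edge $xb$ is selected by $|A|!/d(b)$ orders, so it is covered with weight $\Delta_B/d(b)\ge1$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

We first prove a bound with two integer parameters. One should think of $m$ as $\sqrt{\Delta_A}$ and of $n$ as slightly larger.

\begin{theorem}\label{thm:rand}
Suppose that $\Delta\ge6$, and let $m<n$ be positive integers with
\[
m^2\ge\Delta_A\qquad\text{and}\qquad\frac{(n-m)^2}{n}\ge12\ln\Delta .
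\]
Then $\cs(G)\le n^2\Delta_B$.
\end{theorem}

\begin{proof}
Put $K=n\Delta_B$. Independently, give each $x\in A$ uniform labels $\ell_1(x),\dots,\ell_K(x)\in[0,1]$, and give each $b\in B$ a uniform number $r(b)\in[m]$. Let $\sigma_j$ order $A$ by increasing $\ell_j$. (Ties have probability $0$; break them by a fixed order of $A$.) For $j\in[K]$ define
\[
E_j=\{xb:\ \sigma_j\text{ is the $r(b)$-th order in the list $\sigma_1,\dots,\sigma_K$ that selects }xb\},
\]
and let $V_j$ be the set of ends in $B$ of the edges in $E_j$. For an edge $xb$, let $\cO_{xb}$ be the event that at least one of the following holds:
\begin{enumerate}
\item[(i)] fewer than $m$ of the orders select $xb$;
\item[(ii)] $xb\in E_j$ for some $j$, and at least $n$ vertices of $N(x)\setminus\{b\}$ lie in $V_j$.
\end{enumerate}
If no $\cO_{xb}$ occurs, then the sets $E_j$ cover $E(G)$, and each of them can be colored with $n$ colors by Lemma~\ref{lem:column}. Disjoint palettes then give $\cs(G)\le Kn=n^2\Delta_B$. It remains to show that the events $\cO_{xb}$ can all be avoided. Note that $q\le\Delta^{-6}$ in Lemma~\ref{lem:chernoff}.

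The orders select $xb$ independently, each with probability $1/d(b)$, and $K/d(b)\ge n$. By Lemma~\ref{lem:chernoff}, (i) has probability at most $\Delta^{-6}$.

For (ii), condition on all the labels and on $r(b)$. This determines the index $j$ with $xb\in E_j$; if there is no such index, (ii) does not occur. Let $b'\in N(x)\setminus\{b\}$. The order $\sigma_j$ selects exactly one edge at $b'$. If it is the $s$-th order to select that edge, then $s$ depends only on the labels, and $b'\in V_j$ if and only if $r(b')=s$. Hence the vertices of $N(x)\setminus\{b\}$ lie in $V_j$ independently, each with probability at most $1/m$. The expected number of them in $V_j$ is at most $\Delta_A/m\le m$. By Lemma~\ref{lem:chernoff}, (ii) also has probability at most $\Delta^{-6}$.

Thus $\Pr(\cO_{xb})\le2\Delta^{-6}$. The event $\cO_{xb}$ is determined by the variables at vertices within distance $2$ of $x$. It can therefore share a variable with $\cO_{x'b'}$ only if $x'$ is within distance $4$ of $x$. There are at most $\Delta^5$ such edges $x'b'$, since each is the last edge of a walk of length $5$ from $x$. As $e\cdot2\Delta^{-6}\cdot\Delta^5=2e/\Delta<1$, Lemma~\ref{lem:LLL} applies.
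\end{proof}

Only the choice of $m$ and $n$ remains.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry assume that $\Delta_A=\Delta$, and write $u=(\ln\Delta)^{1/2}\Delta^{-1/4}$. If $\Delta=1$, one color suffices. If $u\ge1/12$, the theorem follows from~\eqref{eq:greedy}. So let $\Delta\ge2$ and $u<1/12$. Then $u\sqrt\Delta=(\ln\Delta)/u>12\ln2>8$, and in particular $\Delta\ge6$. Take
\[
m=\lceil\sqrt\Delta\,\rceil,\qquad n=\lceil(1+4u)m\rceil .
\]
Since $1-m/n\ge4u/(1+4u)\ge3u$, we have
\[
\frac{(n-m)^2}{n}=(n-m)\Big(1-\frac mn\Big)\ge4um\cdot3u\ge12u^2\sqrt\Delta=12\ln\Delta ,
\]
so Theorem~\ref{thm:rand} applies. Also $n\le(1+4u)\sqrt\Delta+3\le(1+\frac92u)\sqrt\Delta$, because $u\sqrt\Delta>8$. Therefore
\[
\cs(G)\le n^2\Delta_B\le\Big(1+9u+\frac{81}{4}u^2\Big)\Delta_A\Delta_B\le(1+12u)\Delta_A\Delta_B .\qedhere
\]
\end{proof}

\begin{remark}
The error term reflects one quantity, the gap $n-m$. It must be a little larger than the fluctuation of a sum of indicators with mean about $\sqrt\Delta$, and this fluctuation has relative size $\Delta^{-1/4}$. For any fixed $c>2\sqrt3$ and all large $\Delta$, the choice $n=\lceil(1+cu)m\rceil$ is admissible in Theorem~\ref{thm:rand}, since $(n-m)^2/n\ge c^2\ln\Delta/(1+cu)$. It gives $n^2=(1+(2c+o(1))u)\Delta$. Hence, for large $\Delta$, the constant $12$ in Theorem~\ref{thm:main} may be replaced by any constant greater than $4\sqrt3\approx6.93$.
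\end{remark}

\section*{AI usage declaration}
The argument in Section~\ref{sec:main} and the text of this note were produced by Claude, an AI system. Theorems~\ref{thm:frac} and~\ref{thm:main}, the column lemma, and the use of random orders with the Local Lemma for this problem are due to Luo, Yu and Zhou~\cite{LYZ}.

\end{document}
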